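\documentclass{amsart}
\usepackage[top=3cm,left=3.1cm,right=3.1cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On the multiplicative decomposition of the motive of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Hilbert scheme of $n$ points on a K3 or abelian surface has a multiplicative Chow--K\"unneth decomposition. The proof uses only a Chern class formula for the diagonal and the recursion of Ellingsrud, G\"ottsche and Lehn.
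\end{abstract}

\maketitle

\section*{Introduction}

Throughout, varieties are defined over a subfield $k$ of $\C$, Chow groups and Chow motives have rational coefficients, and $\HH^*(-,\Q)$ denotes Betti cohomology.
\medskip

The motive of an abelian variety \cite{dm} and the motive of a K3 surface \cite{bv} carry a grading that lifts the grading of cohomology and is compatible with the intersection product. Shen and Vial \cite{sv} call such a grading a \emph{multiplicative Chow--K\"unneth decomposition}, and ask whether every hyperK\"ahler variety has one. The purpose of this note is to give a short proof of the main theorem of Vial's paper \cite{vial}.

\begin{mainthm}\label{thm main}
Let $X=S^{[n]}$ be the Hilbert scheme of $n\geq 1$ points on a K3 or abelian surface $S$. There is a decomposition of Chow motives
$$\h(X)=\bigoplus_{i=0}^{4n}\h^i(X)$$
such that, for all $i$ and $j$,
\begin{enumerate}[(i)]
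\item $\HH^*(\h^i(X),\Q)=\HH^i(X,\Q)$;
\item the product $\h^i(X)\otimes\h^j(X)\to\h(X)$ factors through $\h^{i+j}(X)$.
\end{enumerate}
\end{mainthm}

Set $\CH^i(X)_s:=\CH^i(\h^{2i-s}(X))$. The same argument yields the second theorem of \cite{vial}.

\begin{mainthm}\label{thm chern}
The groups $\CH^i(X)_s$ form a bigrading of the ring $\CH^*(X)$, and $c_i(X)\in\CH^i(X)_0$ for all $i$.
\end{mainthm}

Vial starts from the description of $\h(S^{[n]})$ by de Cataldo and Migliorini \cite{dCM}. He controls the product by a statement of Voisin on universally defined cycles \cite[Theorem 5.12]{voisin diag}, and concludes with theorems of Yin \cite{yin} and O'Sullivan \cite{os}. Voisin has since explained that the proof of her statement is incomplete, and has restated it as a conjecture \cite[Conjecture 1.8]{voisin univ}. The proof of Fu and Tian \cite{ft} for K3 surfaces depends on the same statement. An unconditional proof for K3 surfaces was given by Negu\c{t}, Oberdieck and Yin \cite{noy}, and it is the closest to ours. They write the projectors and a grading operator in terms of Nakajima operators, using \cite{dCM}. They then prove that the grading operator is a derivation by computing on tautological classes. This requires the lifts to Chow groups, due to Maulik and Negu\c{t} \cite{mn}, of formulas of Lehn and of Li, Qin and Wang.

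These proofs all fix the projectors first and then have to compare them with the product. We instead build the projectors out of cycles that are easy to multiply, namely the tautological cycles on $X\times S^m$, which are made from the Chern character of the universal subscheme. Two facts about them are needed.
\begin{enumerate}[(1)]
\item The push-forward to $S^m$ of a tautological cycle has grade zero (Proposition \ref{prop integral}).
\item The identity of $\h(X)$ factors, by tautological cycles, through a sum $M$ of twisted motives of powers of $S$ (Proposition \ref{prop diagonal} and formula \eqref{eq factor}).
\end{enumerate}
A product of two tautological cycles is tautological, so the grading of $M$ passes to its summand $\h(X)$. A product of three is tautological too, so the resulting grading is multiplicative. No use is made of the theorem of de Cataldo and Migliorini, of Nakajima operators, of universally defined cycles, or of the theorems of Yin and O'Sullivan.

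We prove both facts, but the methods behind them are known. The first is the recursion of Ellingsrud, G\"ottsche and Lehn \cite{egl}, which was used for Chow groups by Voisin \cite{voisin hk}; see also \cite{negut}. The second comes from a formula for the diagonal due, for various classes of surfaces, to Ellingsrud and Str{\o}mme \cite{es}, Beauville \cite{beauville} and Markman \cite{markman}, and in general to Gholampour and Thomas \cite{gt}, from whom we borrow the use of an affine bundle. The passage from this formula to a factorization of the identity is due to B\"ulles \cite{bulles}, and it also appears in \cite{noy}. Our contribution is the observation that these two facts by themselves produce the decomposition and prove it multiplicative.
\medskip

The argument applies to every surface with a self-dual multiplicative Chow--K\"unneth decomposition for which the canonical class has grade zero; see Theorem \ref{thm general}, and compare \cite{sv,sv2} for $n=2,3$. In Section \ref{sec comparison}, which is not needed for Theorems \ref{thm main} and \ref{thm chern}, we check that the decomposition obtained is the one considered in \cite{vial}.

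\subsection*{Notations}
We write $pr_r$ and $pr_{r,s}$ for the projections from a product to one or two of its factors, and ${}^t\gamma$ for the transpose of a correspondence $\gamma$. Motives are contravariant, with
$$\mathrm{Hom}\big(\h(X)(s),\h(Y)(t)\big)=\CH^{\dim X+t-s}(X\times Y).$$
The diagonal of $X$ is $\Delta_X$. The small diagonal $\delta_X\in\CH^*(X^3)$ is also viewed as the product $\h(X)\otimes\h(X)\to\h(X)$. Push-forward along a projection $X\times Y\to Y$ is written $\int_X$. In Grothendieck groups, $(-)^\vee$ is the derived dual and $q_!$ is the derived push-forward along $q$.

\section{Chow--K\"unneth decompositions and cycles of grade zero}

A \emph{Chow--K\"unneth decomposition} of a motive $M$ is a finite family of orthogonal idempotents $\pi^i_M$, with sum $\id_M$, such that $\pi^i_M$ acts on cohomology as the projector onto $\HH^i(M,\Q)$. Direct sums, tensor products and twists inherit such decompositions, with
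$$\pi^r_{M\otimes N}=\sum_{i+j=r}\pi^i_M\otimes\pi^j_N
\qquad\text{and}\qquad \pi^i_{M(t)}=\pi^{i+2t}_M.$$
A morphism $u:M\to N$ is \emph{graded} if $u\circ\pi^i_M=\pi^i_N\circ u$ for all $i$. Composites, tensor products and twists of graded morphisms are graded.

When $M=\h(X)$, with $X$ smooth projective of dimension $d$, we write $\pi^i_X$ and require $\pi^i_X=0$ unless $0\leq i\leq 2d$. The decomposition is \emph{self-dual} if ${}^t\pi^i_X=\pi_X^{2d-i}$ for all $i$, and \emph{multiplicative} if $\delta_X$ is graded. Thus Theorem \ref{thm main} says that $S^{[n]}$ has a multiplicative Chow--K\"unneth decomposition. A cycle on $X$ has \emph{grade zero} if it belongs to
$$\CH^*(X)_0:=\bigoplus_p(\pi^{2p}_X)_*\CH^p(X).$$
The next lemma is standard; compare \cite[Section 8]{sv}.

\begin{lem}\label{lem grade}
Let $S$ be a smooth projective surface with a self-dual Chow--K\"unneth decomposition, and give its powers the product decompositions.
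\begin{enumerate}[(a)]
\item A cycle $\gamma\in\CH^p(S^a\times S^b)$ has grade zero if and only if the morphism $\gamma:\h(S^a)\to\h(S^b)(p-2a)$ is graded.
\item The cycles $[S]$ and $\Delta_S$ have grade zero. Cycles of grade zero are stable under exterior products, permutations of the factors, and pull-back and push-forward along projections.
\item If the decomposition of $S$ is multiplicative, then $\CH^*(S^m)_0$ is a subring of $\CH^*(S^m)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By self-duality,
$$(\pi^{4a-i}_{S^a}\otimes\pi^j_{S^b})_*\gamma=\pi^j_{S^b}\circ\gamma\circ\pi^i_{S^a}.$$
Both conditions say that this cycle vanishes unless $j=i+2p-4a$. In particular, correspondences of grade zero send cycles of grade zero to cycles of grade zero.

(b) The class $[S]$ has grade zero because $\CH^0(S)$ injects into $\HH^0(S,\Q)$, and $\Delta_S$ has grade zero because the identity is graded. Stability under exterior products and permutations is immediate from the definition of the product decomposition. The graph of a projection and its transpose are, up to permutation, exterior products of copies of $\Delta_S$ and $[S]$. They therefore have grade zero, and (a) applies.

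(c) The cycle $\delta_S$ has grade zero by (a). Hence so does $\delta_{S^m}$, which is an exterior power of $\delta_S$ up to permutation. Now use $\alpha\cdot\beta=(\delta_{S^m})_*(\alpha\times\beta)$.
\end{proof}

\section{A criterion for multiplicativity}

The projectors of $S^{[n]}$ will be obtained from the following formal statement.

\begin{prop}\label{prop criterion}
Let $X$ be a smooth projective variety of dimension $d$, and let $M$ be a motive with a Chow--K\"unneth decomposition such that $\pi^i_M=0$ unless $0\leq i\leq 2d$. Let
$$\h(X)\xrightarrow{\ f\ }M\xrightarrow{\ g\ }\h(X)$$
be morphisms with $g\circ f=\id$. Assume that $f\circ g$ and $f\circ\delta_X\circ(g\otimes g)$ are graded. Then the correspondences
$$\pi^i_X:=g\circ\pi^i_M\circ f$$
form a multiplicative Chow--K\"unneth decomposition of $X$, for which $f$ and $g$ are graded.
\end{prop}

\begin{proof}
Since $f\circ g$ commutes with $\pi^i_M$ and $g\circ f=\id$, we have
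$$f\circ\pi^i_X=\pi^i_M\circ f\qquad\text{and}\qquad\pi^i_X\circ g=g\circ\pi^i_M.$$
It follows that $\pi^i_X\circ\pi^j_X=g\circ\pi^i_M\circ\pi^j_M\circ f$, so the $\pi^i_X$ are orthogonal idempotents with sum $\id$. Like all morphisms of motives, $f$ and $g$ preserve cohomological degrees, so $\pi^i_X$ acts as the projector onto $\HH^i(X,\Q)$. We thus have a Chow--K\"unneth decomposition for which $f$ and $g$ are graded. Finally,
$$\delta_X=g\circ\big(f\circ\delta_X\circ(g\otimes g)\big)\circ(f\otimes f)$$
is a composite of graded morphisms.
\end{proof}

\section{Proof of the main theorems}\label{sec proof}

In this section $S$ is a geometrically connected smooth projective surface satisfying the following hypothesis, which is verified for K3 and abelian surfaces in \S\ref{sec k3} and \S\ref{sec abelian}.
\begin{itemize}
\item[(H)] \emph{The surface $S$ is endowed with a self-dual multiplicative Chow--K\"unneth decomposition for which $c_1(S)$ has grade zero.}
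\end{itemize}
By Lemma \ref{lem grade}, the class $c_2(S)=(pr_1)_*(\Delta_S\cdot\Delta_S)$ then has grade zero. So do $\td(S)$ and, by Grothendieck--Riemann--Roch, $\ch(\cO_{\Delta_S})=\Delta_S\cdot pr_1^*\td(S)^{-1}$.

\begin{thm}\label{thm general}
Under hypothesis \emph{(H)}, every Hilbert scheme $S^{[n]}$ has a multiplicative Chow--K\"unneth decomposition for which its Chern classes have grade zero.
\end{thm}

\subsection{Tautological cycles}\label{sec taut}
Let $\cI_n$ and $\cO_n$ be the ideal sheaf and the structure sheaf of the universal subscheme of $S^{[n]}\times S$. Number the factors of $S^{[n]}\times S^m$ from $0$ to $m$. Let
$$P_{n,m}\subseteq\CH^*(S^{[n]}\times S^m)$$
be the $\Q$-subalgebra generated by the classes $pr_{0,r}^*\ch_j(\cO_n)$ and by the pull-back of $\CH^*(S^m)_0$. A cycle on $S^{[n]}\times S^m$ is \emph{tautological} if it is a sum of cycles obtained from elements of the algebras $P_{n,m+m'}$, $m'\geq0$, by pushing forward along the last $m'$ factors. The homogeneous components of a tautological cycle are tautological.

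Given cycles $\alpha$ on $S^{[n]}\times S^a$ and $\beta$ on $S^{[n]}\times S^b$, let $\alpha\star\beta$ be the product of their pull-backs to $S^{[n]}\times S^a\times S^b$. By flat base change and the projection formula, $\alpha\star\beta$ is tautological whenever $\alpha$ and $\beta$ are.

We recall the geometry of the nested Hilbert scheme from \cite[\S1]{egl}. The scheme $Y=S^{[n,n+1]}$ of pairs $\xi\subset\xi'$ of lengths $n$ and $n+1$ is smooth and irreducible of dimension $2n+2$. Let
$$\phi:Y\to S^{[n]},\qquad\psi:Y\to S^{[n+1]},\qquad\rho:Y\to S$$
send a pair to $\xi$, to $\xi'$, and to the point at which they differ. The map $\psi$ is generically finite of degree $n+1$. The map $\sigma=(\phi,\rho)$ identifies $Y$ with $\PP(\cI_n)$ over $S^{[n]}\times S$. Put $\cL=\cO_{\PP(\cI_n)}(1)$ and $\lambda=c_1(\cL)$, and keep the same letter for the product of any of these maps with an identity. There is an exact sequence on $Y\times S$
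\begin{equation}\label{eq sequence}
0\to pr_Y^*\cL\otimes\rho^*\cO_{\Delta_S}\to\psi^*\cO_{n+1}\to\phi^*\cO_n\to0,
\end{equation}
and the Segre class formula for $\PP(\cI_n)$ reads \cite[Lemma 1.1]{egl}
\begin{equation}\label{eq segre}
\sigma_*(\lambda^j)=(-1)^jc_j(\cO_n)\qquad(j\geq0).
\end{equation}

\begin{prop}\label{prop integral}
If $\alpha$ is a tautological cycle on $S^{[n]}\times S^m$, then $\int_{S^{[n]}}\alpha$ has grade zero.
\end{prop}

\begin{proof}
By Lemma \ref{lem grade}(b), it is enough to treat elements of $P_{n,m}$. We argue by induction on $n$, for all $m$ at once. For $n=0$ we have $P_{0,m}=\CH^*(S^m)_0$, by Lemma \ref{lem grade}(c).

Let $\alpha\in P_{n+1,m}$, and consider the maps
$$S^{[n+1]}\times S^m\xleftarrow{\ \psi\ }Y\times S^m\xrightarrow{\ \sigma\ }S^{[n]}\times S^{m+1}.$$
The sheaves $\cO_{n+1}$, $\cO_n$ and $\cO_{\Delta_S}$ are flat over the first factor, so \eqref{eq sequence} gives
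$$\psi^*pr_{0,r}^*\ch(\cO_{n+1})=\sigma^*pr_{0,r+1}^*\ch(\cO_n)+e^\lambda\cdot\sigma^*pr_{1,r+1}^*\ch(\cO_{\Delta_S}).$$
Hence $\psi^*\alpha$ is a polynomial in $\lambda$ with coefficients in $\sigma^*P_{n,m+1}$. By \eqref{eq segre} and the projection formula,
\begin{equation}\label{eq step}
\sigma_*(\lambda^j\cdot\psi^*\alpha)\in P_{n,m+1}\qquad\text{for all }j\geq0.
\end{equation}
Therefore
$$(n+1)\int_{S^{[n+1]}}\alpha=\int_Y\psi^*\alpha=\int_S\int_{S^{[n]}}\sigma_*\psi^*\alpha$$
has grade zero, by the induction hypothesis and Lemma \ref{lem grade}(b).
\end{proof}

\subsection{The diagonal of the Hilbert scheme}
Let $X=S^{[n]}$ and let $q:X\times X\times S\to X\times X$ be the projection. For a sheaf on $X\times S$, a prime (resp.\ a double prime) denotes its pull-back to $X\times X\times S$ using the first (resp.\ second) copy of $X$. Consider the class
$$W:=q_!\big([\cO_n']^\vee+[\cO_n'']-[\cO_n']^\vee\cdot[\cO_n'']\big)\in K_0(X\times X).$$

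\begin{prop}\label{prop diagonal}
The class $c_{2n}(W)$ is a positive multiple of $\Delta_X$ in $\CH^{2n}(X\times X)$. The restriction of $W$ to the diagonal is $[T_X]$.
\end{prop}

\begin{proof}
The sheaf $\cI_n$ is flat over $X$ and its fibres are torsion-free sheaves on a smooth surface. It therefore has a resolution $0\to A\to B\to\cI_n\to0$ by vector bundles, with $\operatorname{rk}B=\operatorname{rk}A+1$, which stays exact on every fibre. Dualizing, we get an exact sequence
$$0\to\cO_{X\times S}\to B^\vee\to A^\vee\to\omega\to0,\qquad\omega:=\mathcal{E}xt^2(\cO_n,\cO_{X\times S}).$$
Thus $\omega$ is an $\cO_n$-module of class $[\cO_n]^\vee$. Since cokernels commute with restriction, its fibre over $\xi\in X$ is $\mathcal{E}xt^2(\cO_\xi,\cO_S)$, which has length $n$ by local duality. Set
$$E^0:=q_*(B'^\vee\otimes\cO_n''),\qquad E^1:=q_*(A'^\vee\otimes\cO_n''),\qquad F:=q_*\omega'.$$
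All the supports involved are finite over $X\times X$. The sheaves $E^0$ and $E^1$ are vector bundles with $\operatorname{rk}E^0-\operatorname{rk}E^1=n$. The sheaf $F$ has constant fibre dimension $n$, so it is a vector bundle of rank $n$. As $[B^\vee]-[A^\vee]=1-[\cO_n]^\vee$, we have
$$W=[E^0]-[E^1]+[F].$$
The natural map $\partial:E^0\to E^1$ has cokernel $Q=q_*(\omega'\otimes\cO_n'')$, which is a quotient of $F$. The restriction of $\partial$ to the diagonal has kernel $(pr_X)_*\mathcal{H}om(\cI_n,\cO_n)=T_X$ and cokernel $(pr_X)_*\omega=F|_{\Delta_X}$. This proves the second assertion.

The section $\cO_{X\times S}\to B^\vee$ induces a section $s$ of $E^0$ with $\partial s=0$. Its value at $(\xi,\eta)$ is the composite
$$B|_{\{\xi\}\times S}\twoheadrightarrow\cI_\xi\hookrightarrow\cO_S\to\cO_\eta.$$
This vanishes exactly when $\eta\subseteq\xi$, that is, when $\eta=\xi$.

We now use Jouanolou's trick. Embed $X\times X$ in a projective space, and let $U$ be the variety of pairs $(z,H)$, where $z\in X\times X$ and $H$ is a hyperplane not containing $z$. Then $U$ is affine, being the complement of an ample divisor. It is also a bundle of affine spaces over $X\times X$, and the pull-back $\CH^*(X\times X)\to\CH^*(U)$ is an isomorphism.

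Pull everything back to $U$. There $F$ is a projective module, so the surjection $F\to Q$ lifts to a map $u:F\to E^1$. The map
$$(\partial,u):E^0\oplus F\to E^1$$
is then surjective, and its kernel $V$ is a vector bundle of rank $2n$ and class $W$. The section $(s,0)$ of $V$ vanishes, as a set, exactly on the preimage of the diagonal. This preimage is irreducible of codimension $2n$, so $c_{2n}(V)$ is a positive multiple of its class \cite[Proposition 14.1]{fulton}.
\end{proof}

\subsection{Proof of Theorem \ref{thm general}}\label{sec construction}
Let $J\subseteq\CH^*(X\times X)$ be the span of the correspondences ${}^t\beta\circ\alpha$, where $m\geq 0$ and $\alpha,\beta$ are homogeneous tautological cycles on $X\times S^m$, both of codimension at least $2m$. It is a subalgebra for the intersection product, because
$$({}^t\beta_1\circ\alpha_1)\cdot({}^t\beta_2\circ\alpha_2)={}^t(\beta_1\star\beta_2)\circ(\alpha_1\star\alpha_2).$$
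By Grothendieck--Riemann--Roch,
$$\ch(W)=q_*\Big(\big(\ch(\cO_n')^\vee+\ch(\cO_n'')-\ch(\cO_n')^\vee\cdot\ch(\cO_n'')\big)\cdot\td(S)\Big),$$
where $\ch^\vee=\sum_j(-1)^j\ch_j$. The first two terms lie in $J$, with $m=0$. The third lies in $J$, with $m=1$, because $\ch_j(\cO_n)=0$ for $j<2$. Hence $c_{2n}(W)\in J$, and Proposition \ref{prop diagonal} gives a finite sum
\begin{equation}\label{eq factor}
\Delta_X=\sum_a{}^t\beta_a\circ\alpha_a,
\end{equation}
with $\alpha_a$ and $\beta_a$ homogeneous tautological cycles on $X\times S^{m_a}$ of codimension at least $2m_a$.

Keep only the terms of codimension $2n$. The codimensions of $\alpha_a$ and $\beta_a$ are then $2n+t_a$ and $2m_a-t_a$ for some integer $t_a$. We obtain morphisms
$$f:=(\alpha_a)_a:\h(X)\to M:=\bigoplus_a\h(S^{m_a})(t_a),\qquad g:=({}^t\beta_a)_a:M\to\h(X),$$
with $g\circ f=\id$. The projectors of $\h(S^{m_a})(t_a)$ vanish outside the range $-2t_a\leq i\leq4m_a-2t_a$. The two bounds on the codimensions say precisely that this range is contained in $[0,4n]$.

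The matrix entries of $f\circ g$ and of $f\circ\delta_X\circ(g\otimes g)$ are
$$\alpha_a\circ{}^t\beta_b=\int_X\beta_b\star\alpha_a
\qquad\text{and}\qquad
\alpha_a\circ\delta_X\circ({}^t\beta_b\otimes{}^t\beta_c)=\int_X\beta_b\star\beta_c\star\alpha_a.$$
They have grade zero by Proposition \ref{prop integral}, so they are graded morphisms by Lemma \ref{lem grade}(a). Proposition \ref{prop criterion} now provides a multiplicative Chow--K\"unneth decomposition of $X$, for which $g$ is graded.

Restricting the formula for $\ch(W)$ to the diagonal shows that $\ch(T_X)$ is tautological, and hence so is $c_i(X)$. The components $\int_Xc_i(X)\star\alpha_a$ of $f_*c_i(X)$ therefore have grade zero. Since $g$ is graded, $c_i(X)=g_*f_*c_i(X)$ has grade zero. \qed
\medskip

If $\delta_X$ is graded, then $\CH^i(X)_s\cdot\CH^j(X)_t\subseteq\CH^{i+j}(X)_{s+t}$. So Theorems \ref{thm main} and \ref{thm chern} follow once (H) is checked for the two kinds of surface. In both cases $c_1(S)=0$.

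\subsection{The case of a K3 surface}\label{sec k3}
Let $\oo:=\frac1{24}c_2(S)$, a zero-cycle of degree $1$. The correspondences
$$\pi^0_S=\oo\times S,\qquad\pi^4_S=S\times\oo,\qquad\pi^2_S=\Delta_S-\pi^0_S-\pi^4_S$$
form a self-dual Chow--K\"unneth decomposition, for which $\oo$ has grade zero. Beauville and Voisin \cite{bv} proved that
$$\delta_S=\sum_{(r,s,t)}\big(pr_{r,s}^*\Delta_S\cdot pr_t^*\oo-pr_r^*\oo\cdot pr_s^*\oo\big)\quad\text{in }\CH^4(S^3),$$
where $(r,s,t)$ runs through the cyclic permutations of $(1,2,3)$. Their identity descends from $\C$ to $k$, since extension of scalars is injective on Chow groups with rational coefficients. Each term on the right has grade zero by Lemma \ref{lem grade}(b). Hence $\delta_S$ is graded by Lemma \ref{lem grade}(a), and (H) holds.

\subsection{The case of an abelian surface}\label{sec abelian}
By Deninger and Murre \cite{dm}, $S$ has a Chow--K\"unneth decomposition such that multiplication by $2$ acts on $\h(S)$ as $[2]^*=\sum_i2^i\pi^i_S$. The identity $[2]^*\circ\delta_S=\delta_S\circ([2]^*\otimes[2]^*)$ gives
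$$(2^r-2^{i+j})\,\pi^r_S\circ\delta_S\circ(\pi^i_S\otimes\pi^j_S)=0,$$
so the decomposition is multiplicative. The identity $[2]_*\circ[2]^*=2^4\,\id$ gives $\sum_i2^i\,{}^t\pi^i_S=\sum_i2^{4-i}\pi^i_S$, and comparing the eigenprojectors of the two sides shows that the decomposition is self-dual. Thus (H) holds, and Theorems \ref{thm main} and \ref{thm chern} are proved. \qed

\section{Comparison with the decomposition of de Cataldo and Migliorini}\label{sec comparison}

Let $\mu=(\mu_1,\ldots,\mu_l)$ be a sequence of positive integers with sum $n$. Let $\Gamma_\mu\subset S^{[n]}\times S^l$ be the reduced locus of points $(\xi,x_1,\ldots,x_l)$ such that the cycle of $\xi$ is $\sum_i\mu_ix_i$. By \cite{dCM}, $\Gamma_\mu$ is irreducible of dimension $n+l$. Moreover, as $\mu$ runs through the partitions of $n$, the morphisms
$$\Gamma_\mu:\h(S^{[n]})\to\h(S^l)(l-n)$$
identify $\h(S^{[n]})$ with the sum of the parts of their targets that are invariant under the permutations preserving $\mu$. Consequently $S^{[n]}$ has exactly one Chow--K\"unneth decomposition for which all the $\Gamma_\mu$ are graded. This is the decomposition studied in \cite{vial} and \cite{noy}.

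\begin{thm}
Under hypothesis \emph{(H)}, the decomposition constructed in \S\ref{sec construction} is that of de Cataldo and Migliorini. In particular, it does not depend on the choice of \eqref{eq factor}.
\end{thm}

The proof uses two classical dimension counts. For $a\geq1$, the subschemes of length $a$ supported at a given point of $S$ form a family of dimension $a-1$ \cite{briancon}. The nested pairs of lengths $a$ and $a+1$ supported at that point form a family of dimension $a$ \cite{cheah}.

\begin{proof}
Call a cycle $\gamma$ on $S^{[n]}\times S^l$ \emph{admissible} if $\int_{S^{[n]}}\gamma\star\alpha$ has grade zero for all $m$ and all $\alpha\in P_{n,m}$. The same then holds for every tautological $\alpha$. If $\Gamma_\mu$ is admissible, then $\Gamma_\mu\circ g$ is graded, and hence so is $\Gamma_\mu=(\Gamma_\mu\circ g)\circ f$. It is therefore enough to prove that every $\Gamma_\mu$ is admissible.

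We use the notation of \S\ref{sec taut}. If $\gamma$ is admissible, then so is the cycle
$$\gamma^{(j)}:=(\psi,\rho)_*(\lambda^j\cdot\phi^*\gamma)\quad\text{on }S^{[n+1]}\times S\times S^l.$$
This follows from \eqref{eq step}, because the projection formula gives, up to the order of the factors,
$$\int_{S^{[n+1]}}\gamma^{(j)}\star\alpha=\int_{S^{[n]}}\gamma\star\sigma_*(\lambda^j\cdot\psi^*\alpha).$$
Pushing forward along the new factor $S$, we see that $\psi_*(\lambda^j\cdot\phi^*\gamma)$ is admissible as well.

We compute these cycles for $\gamma=\Gamma_\nu$, where $\nu=(\nu_1,\ldots,\nu_l)$ has sum $n$. Since $Y=\PP(\cI_n)$ is integral, it is the blow-up of $S^{[n]}\times S$ along $\cI_n$. Thus $\lambda=-[D]$ on $Y\times S^l$, where $D$ is an effective divisor whose support is the locus $\rho(\xi,\xi')\in\xi$. Let $G=\phi^{-1}(\Gamma_\nu)\subset Y\times S^l$. Away from $D$, the map $\sigma$ identifies $G$ with an open subset of $\Gamma_\nu\times S$. The part of $G\cap D$ where $\xi$ has $r\leq l$ points in its support, with multiplicities $a_1,\ldots,a_r$, has dimension at most
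$$2r+\sum_i(a_i-1)+1=n+r+1\leq n+l+1.$$
On the other hand, $\phi$ is a morphism of smooth varieties whose dimensions differ by $2$, so every component of $G$ has dimension at least $n+l+2$. Hence $G$ is irreducible and generically reduced, and $\phi^*\Gamma_\nu=[G]$.

The map $(\psi,\rho)$ sends $G$ birationally onto $\Gamma_{(1,\nu)}$, so
\begin{equation}\label{eq new point}
\Gamma_\nu^{(0)}=\Gamma_{(1,\nu)}.
\end{equation}
Let $\nu+e_i$ be the sequence obtained by adding $1$ to $\nu_i$. A finite scheme has a subscheme of colength one at any prescribed point of its support. Hence $\psi$ maps $G\cap D$, which has pure dimension $n+l+1$, onto the union of the varieties $\Gamma_{\nu+e_i}$. These also have dimension $n+l+1$, and so
\begin{equation}\label{eq old point}
-\psi_*(\lambda\cdot\phi^*\Gamma_\nu)=\psi_*(D\cdot[G])=\sum_{i=1}^lb_i\,\Gamma_{\nu+e_i}\qquad\text{with all }b_i>0.
\end{equation}

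We conclude by induction on the sum of $\mu$ and, for a fixed sum, on $\mu_1$. The case of the empty sequence is clear. If $\mu_1=1$, then $\Gamma_\mu$ is admissible by \eqref{eq new point}. If $\mu_1>1$, apply \eqref{eq old point} to $\nu=\mu-e_1$. The left-hand side is admissible, and so are the terms with $i\neq1$, whose first entry is $\mu_1-1$. Since $b_1\neq0$, the remaining cycle $\Gamma_\mu$ is admissible.
\end{proof}

\end{document}
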